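# Just-so oscillations of solar neutrinos in standard and non-standard pictures: limits from ten years of Borexino

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long wavelength (just-so) oscillations no longer solve the solar neutrino problem, but they may still connect a known mass eigenstate to a nearly degenerate sterile partner. Existing limits on the mixing angle of such a pair use time averaged rates, so they depend on the predicted fluxes and cross sections. We derive a limit from the time dependence of the Borexino $^7$Be signal. For a partner of $\nu_1$ we find $\sin^22\theta<0.08$ at 90% CL on half of the range $\delta m^2=(1.4-3.4)\cdot10^{-10}$ eV$^2$, reaching $0.05$ at the best points. This is two to three times below our estimate of the combined rate limit in the standard solar model, and four to six times below it with free fluxes. The higher harmonics give a limit without gaps, $\sin^22\theta<0.21$, throughout $(2.8-5.4)\cdot10^{-10}$ eV$^2$. Weak-strength $\nu_\tau$–electron interactions, which can erase the seasonal signal of active oscillations, relax these limits by at most 20% at fixed flux. We also show that a large scintillator detector could test a pseudo-Dirac splitting of $\nu_3$ in a window four orders of magnitude below the laboratory bound.

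## 1. Introduction

The beryllium neutrinos, which seemed to be missing thirty years ago, are now measured to 3%. Borexino finds [1]

$$R_{Be}=48.3\pm1.1^{+0.4}_{-0.7}\ {\rm cpd},\tag{1}$$

where cpd means counts per day per 100 tons. The high metallicity Standard Solar Model (SSM) with three-flavour conversion predicts $47.9\pm2.8$ cpd. The conversion parameters are known independently from reactors [2]:

$$\Delta m^2_{21}=7.50\cdot10^{-5}\ {\rm eV}^2,\qquad \sin^2\theta_{12}=0.309,\qquad \sin^2\theta_{13}=0.022.\tag{2}$$

Before these measurements, Berezhiani and Rossi [3] studied the just-so solution [4], a vacuum oscillation $\nu_e\to\nu_{\mu,\tau}$ with $\delta m^2\sim10^{-10}$ eV$^2$. They considered three pictures:

- the SSM with Standard Model (SM) interactions;
- non-standard solar models (NSSM) with free fluxes;
- a non-standard model (NSM) with an extra $\nu_\tau$–electron coupling.

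The new coupling improved their fit from $\chi^2_{min}=4.4$ to $1.8$. It also reduced the predicted seasonal variation of the $^7$Be signal from about 20% to 2%.

Eq. (2) excludes that solution. Just-so oscillations remain possible, however, between a mass eigenstate $\nu_i$ and a sterile partner, as in pseudo-Dirac or mirror models. For maximal mixing the $2\sigma$ bounds on the splittings are $\delta m_1^2<1.5\cdot10^{-12}$ eV$^2$ and $\delta m_2^2<2\cdot10^{-11}$ eV$^2$ [5]. A recast of XENONnT data has lowered the first to $5.9\cdot10^{-13}$ eV$^2$ [6]. For $\nu_3$ the laboratory bound is only about $10^{-5}$ eV$^2$, and solar neutrinos are regarded as insensitive [5,7].

For general mixing, the limits and forecasts [8–12] rest mainly on time averaged rates and spectra. A partner of $\nu_1$ is hard to constrain in this way, because the $^8$B flux is mostly $\nu_2$. It produces a loss of low energy events, which a larger flux or cross section can compensate. The two freedoms examined in [3] therefore still limit the search.

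The seasonal signal is a known way around the flux uncertainty [13]. Its expansion in Bessel harmonics is due to Fogli, Lisi and Montanino [14]. Cirelli et al. [8] indicated where a sterile state would give an anomalous seasonal effect in Borexino. Ansarifard and Farzan [5] applied the ten-year Borexino series [15] to maximal mixing. To our knowledge, this series has not been used to limit the mixing angle.

In Sect. 2 we derive such a limit in the three pictures and compare it with the rate limits. Sect. 3 treats future detectors and the $\nu_3$ pair, and Sect. 4 discusses the scope of the results. All numbers follow from the formulas below, published measurements and tables of Bessel functions. We have not simulated or refitted any data.

## 2. Seasonal limits in standard and non-standard pictures

We take one state $\nu_i$ at a time to mix with a non-interacting state $\nu_s$, with splitting $0<\delta m^2\le10^{-9}$ eV$^2$ and angle $0\le\theta\le\pi/2$.

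The ordinary conversion in the sun is adiabatic and yields an incoherent mixture of the $\nu_j$ with weights $p_j$. For the $E=0.862$ MeV line the mean potential at production is $V_{CC}=6.2\cdot10^{-12}$ eV [16]. Hence $2EV_{CC}/\Delta m^2_{21}=0.142$, $\cos2\theta^m_{12}=0.255$, and

$$p_j=(0.614,\ 0.364,\ 0.022),\qquad |U_{ej}|^2=(0.676,\ 0.302,\ 0.022).\tag{3}$$

The pair $(\nu_i,\nu_s)$ is a two-level system with potential $V_i=\sqrt2G_F(|U_{ei}|^2N_e-N_n/2)$. In the core $|V_i|\gg\delta m^2/2E$. For a positive potential that falls exponentially with scale $r_0$, the probability to remain active at distance $L$ is [17,12]

$$P=P_c\cos^2\theta+(1-P_c)\sin^2\theta+\tfrac12Q\sin^22\theta\,\cos\Big(\frac{\delta m^2L}{2E}+\psi\Big),\tag{4}$$

$$P_c=\frac{e^{\gamma\cos^2\theta}-1}{e^\gamma-1},\qquad Q=\frac{2\sqrt{P_c(1-P_c)}}{\sin2\theta},\qquad\gamma=\frac{\pi r_0\delta m^2}{E}.$$

The phase $\psi$ is acquired in the sun and does not depend on $L$. For $V_i<0$ one replaces $\theta$ by $\pi/2-\theta$.

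With $h(x)=\sinh x/x\ge1$, substitution of $P_c$ gives

$$Q^2=e^{\frac\gamma2\cos2\theta}\,\frac{h(\frac\gamma2\cos^2\theta)\,h(\frac\gamma2\sin^2\theta)}{h^2(\gamma/2)},\qquad\text{so}\qquad Q\ge\frac{e^{-\gamma/4}}{h(\gamma/2)}.\tag{5}$$

We use the usual fit $r_0=R_\odot/10.54$. The effective scale in the outer layers is shorter [18], which brings $Q$ closer to 1.

The orbit is $L=\bar L(1-\varepsilon\cos u)$ with $\varepsilon=0.0167$. Here $u-\varepsilon\sin u=M$, and $M=2\pi t/{\rm yr}$ is counted from perihelion. The phase in (4) swings around $\Phi=\delta m^2\bar L/2E$ with amplitude

$$z=\varepsilon\Phi=\frac{\delta m^2}{1.36\cdot10^{-10}\ {\rm eV}^2},\qquad\text{so that}\qquad \gamma=0.166\,z.\tag{6}$$

The line is thermally broadened [19]. Its rms width $\sigma_E$ is set by $kT\simeq1.3$ keV and a Doppler width of $0.4$ keV, and we take $\sigma_E\le1.5$ keV. Averaging over the line multiplies the cosine in (4) by

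$$D=|\langle e^{i\delta\Phi}\rangle|\ge\langle\cos\delta\Phi\rangle\ge1-\tfrac12(\Phi\sigma_E/E)^2\ge1-0.0054z^2.\tag{7}$$

Let $R^0$ be the $^7$Be rate in a given recoil window at $\theta=0$, and let $\sigma_\alpha$ be the flavour cross sections in that window. The share of $\nu_i$ in the rate is

$$F_i=\frac{p_iw_i}{\sum_jp_jw_j},\qquad w_j=\sum_\alpha|U_{\alpha j}|^2\frac{\sigma_\alpha}{\sigma_e}.\tag{8}$$

The continuous spectra average the oscillation out. Leaving aside the small $pep$ line for the moment, the solar signal is

$$S(t)=\frac{\bar L^2}{L^2}\big[C+K\cos(\varphi_0-z\cos u)\big],\qquad K=\tfrac12R^0F_i\,DQ\,\sin^22\theta,\tag{9}$$

with constant $C$ and $\varphi_0$.

We expand in $\varepsilon$ at fixed $z$. With $\varphi=\varphi_0+\varepsilon z/2$,

$$\bar L^2/L^2\simeq1+2\varepsilon\cos M,\qquad \varphi_0-z\cos u\simeq\varphi-z\cos M-\tfrac12\varepsilon z\cos2M .$$

Using $e^{-iz\cos M}=\sum_k(-i)^kJ_k(z)e^{ikM}$ we obtain

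$$S(t)=\bar S(1+2\varepsilon\cos M)+\sum_{n\ge1}a_n\cos nM,$$

$$a_n=2K\Big[J_n\cos\big(\varphi-\tfrac{n\pi}2\big)-\varepsilon X_n\sin\big(\varphi-\tfrac{n\pi}2\big)\Big].\tag{10}$$

Here $\bar S$ is the mean rate and $X_n=J_{n-1}-J_{n+1}+\frac z4(J_{n-2}+J_{n+2})-\delta_{n1}J_0$.

The first term of $a_n$ is the leading term of [14]. In the second, $|X_n|<1$ for $z\le5$. To first order it only shifts the phase of each harmonic, so we drop it and return to its effect below.

Since $\varphi=\Phi\,[1+O(R_\odot/\bar L)]$, the phase advances by $\pi$ whenever $\delta m^2$ grows by $7\cdot10^{-12}$ eV$^2$. The annual term is proportional to $\sin\varphi$ and vanishes once in every such interval. The even harmonics are proportional to $\cos\varphi$ and are largest at these points.

We now turn to the data. Borexino [15] recorded the rate at recoil energies of 300–827 keV for almost ten years, in 120 bins of 30 days. This window contains 49% of the $^7$Be events. After removal of a four-parameter trend, a three-parameter sinusoidal fit gave

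$$A=0.94\pm0.16\ {\rm cpd},\qquad\chi^2/{\rm dof}=0.96.\tag{11}$$

The fitted period and phase agree with the astronomical ones within $1\sigma$. Projecting the fitted curve on $\cos M$ changes $A$ by 1%.

Binning multiplies $a_n$ by $b_n=\sin(0.258n)/(0.258n)$. Define

$$g=2b_1|J_1|,\qquad g_e=2\sqrt{b_2^2J_2^2+b_4^2J_4^2},\qquad g_o=2\sqrt{b_3^2J_3^2+b_5^2J_5^2}.$$

The anomalous annual amplitude is then $Kg|\sin\varphi|$. The harmonics $n=2,\dots,5$ have the quadrature sum

$$H=K\sqrt{g_e^2\cos^2\varphi+g_o^2\sin^2\varphi}.$$

The two numbers in (11) constrain these two quantities.

Consider first the amplitude. With $\bar S=25.6\pm1.3$ cpd [15], the geometrical term is $2\varepsilon b_1\bar S=0.846\pm0.042$ cpd. This leaves an excess $x=0.094$ cpd with error $\sigma=0.165$ cpd. A true amplitude exceeds $|x|+1.645\sigma$ in at most 5% of experiments. Therefore

$$Kg\,|\sin\varphi|<0.37\ {\rm cpd}.\tag{12}$$

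Consider next the $\chi^2$. We assume Gaussian errors and uniform coverage of the seasons. Over ten years the higher harmonics are then practically orthogonal to each other, to the trend and to the annual term. Each is measured with the same error $\sigma_a=0.16$ cpd as $A$.

These harmonics stay in the residuals of the fit. The $\chi^2$ thus follows a non-central distribution with $\nu=113$ degrees of freedom and non-centrality $\lambda\ge H^2/\sigma_a^2$. Its first three cumulants are $\nu+\lambda$, $2(\nu+2\lambda)$ and $8(\nu+3\lambda)$. For $\lambda=30$ the lower 5% point, including the skewness correction, is

$$143-1.645\sqrt{346}+0.284\cdot\frac{1624}{346}=113.7 .$$

This point increases with $\lambda$, while the observed value is at most $0.965\cdot117=112.9$. Hence $\lambda<30$, and rounding upwards,

$$K\sqrt{g_e^2\cos^2\varphi+g_o^2\sin^2\varphi}<0.90\ {\rm cpd}.\tag{13}$$

The periodogram of [15] provides a check. The annual peak has power 16.4 and the next prominent peak has power 7.5. No higher harmonic therefore has a fitted amplitude above $0.94\sqrt{7.5/16.4}=0.64$ cpd. Adding $1.645\sigma_a$ gives $0.90$ cpd again, now for each harmonic separately.

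Each of the tests (12) and (13) rejects a true hypothesis with probability at most 5%, so together they hold at 90% CL or better.

To eliminate the phase, put $y=K|\sin\varphi|$. Eq. (13) becomes

$$K^2<y^2+\frac{0.90^2-g_o^2y^2}{g_e^2},\qquad 0\le y\le\min\Big(\frac{0.37}{g},\frac{0.90}{g_o}\Big).\tag{14}$$

The right side is linear in $y^2$, so its maximum lies at an endpoint. That maximum bounds $K$ for every $\varphi$. It remains to convert $K$ into $\sin^22\theta$ in each picture.

**(i) SSM+SM.** Integrating the $\nu$–$e$ cross section over $0.3<T<0.665$ MeV gives

$$\sigma\propto0.365\,g_L^2+0.076\,g_R^2-0.121\,g_Lg_R.\tag{15}$$

Here $g_R=0.231$, with $g_L=0.731$ for $\nu_e$ and $g_L=-0.269$ for $\nu_{\mu,\tau}$. Then $\sigma_{\mu,\tau}/\sigma_e=0.213$, and (3) and (8) give

$$p_1w_1=0.457,\qquad F_1=0.73,\qquad F_2=0.26,\qquad F_3=0.0081.\tag{16}$$

With $R^0=0.49\cdot47.9=23.5$ cpd, the $\nu_1$ pair has

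$$K=8.58\,DQ\,\sin^22\theta\ {\rm cpd}.\tag{17}$$

The 6% flux error, added in quadrature, changes the limits by about 1%.

Table 1 lists the resulting limits, using the lower bounds (5) and (7) for $Q$ and $D$. It is therefore valid on both sides of $\theta=\pi/4$. For small $\theta$, where the sterile state is the heavier one, the limits are tighter by about $e^{\gamma/2}$.

Three small terms were omitted:

- The $pep$ line contributes about 1.2 cpd to the window. It adds a term like (9), with $z$ replaced by $0.6z$ and amplitude $(0.05-0.06)K$.
- The $X_n$ terms shift the phases of the dominant harmonics by a few hundredths of a radian.
- The geometrical second harmonic is $\frac52\varepsilon^2\bar S=0.02$ cpd.

Even with adverse signs, these change the limits by less than 10% in the ranges below. Including this allowance, we obtain at 90% CL

$$\sin^22\theta<\begin{cases}0.05,& |\sin\varphi|=1,\quad \delta m^2=(2.0-2.7)\cdot10^{-10}\ {\rm eV}^2,\\ 0.08,& |\sin\varphi|\ge1/\sqrt2,\quad \delta m^2=(1.4-3.4)\cdot10^{-10}\ {\rm eV}^2,\\ 0.21,& \text{any }\varphi,\quad \delta m^2=(2.8-5.4)\cdot10^{-10}\ {\rm eV}^2.\end{cases}\tag{18}$$

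The second line covers half of every interval of width $7\cdot10^{-12}$ eV$^2$ in its range.

The earlier limits are published as contours, with differing data sets and confidence levels. For a uniform comparison we estimate the rate limit directly. Averaging over the phase and neglecting the matter correction, the fractional loss of low energy events is $d=\frac12F_1\sin^22\theta$. We have $F_1\simeq0.75$ for each of the three relevant measurements:

- The $^7$Be rate (1) gives $d=-0.01\pm0.065$.
- The Borexino $pp$ rate, $134\pm10^{+6}_{-10}$ cpd against 131 predicted [1], gives $d=-0.02\pm0.11$.
- The gallium rate, $66.1\pm3.1$ SNU against about 66 SNU predicted to 4% [20], gives $d=0.00\pm0.06$.

The errors of the xenon $pp$ measurements are still too large to matter. Treating the three values as independent, we get $d=-0.006\pm0.041$. The usual 90% CL criterion $\Delta\chi^2=2.71$ then gives

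$$\sin^22\theta\lesssim0.16\qquad\text{(rates, SSM+SM)}.\tag{19}$$

The first two lines of (18) improve on this by factors of three and two. The third is comparable to it.

**(ii) NSSM+SM.** Now the fluxes are free. A sterile state can only remove events, so $R^0$ is at least the measured mean rate, $0.49\cdot48.3=23.7\pm0.6$ cpd. Eq. (17) therefore becomes a lower bound on $K$, which is all we need.

The geometrical term requires no flux prediction either. The measured $pep$ and CNO rates add between 2 and 5 cpd to $\bar S$, and (12) holds for any central value of $\bar S$ from 25.6 to 31 cpd. The solar model enters only through its density profile, and a 20% change of the core density moves $F_1$ by less than 2%. Hence **eq. (18) holds unchanged with free fluxes**.

The rate limit does change. The $^7$Be rate now only measures the flux. The remaining information is in the $pp$ flux, which is fixed by the solar luminosity and supplies 60% of the gallium signal. The gallium error on $d$ grows to $0.06/0.6=0.10$. Combining it with the Borexino $pp$ rate gives $\sin^22\theta\lesssim0.3$, which is weaker than every line of (18).

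**(iii) SSM+NSM.** Following [3], we shift the $\nu_\tau$ couplings to the electron, $g_{L,R}\to g_{L,R}+\eta_{L,R}$. We allow $0\le\eta_L+\eta_R\le1$ and leave $\eta_L-\eta_R$ arbitrary. This includes the range $\eta_L=0$, $0\le\eta_R\le1$ studied there.

For an active oscillation $\nu_e\to\nu_\tau$ the seasonal amplitude is proportional to $\sigma_e-\sigma_\tau$. At $\eta_R=1$, $\eta_L=0$, eq. (15) gives $\sigma_\tau=1.02\,\sigma_e$. This is the cancellation seen in [3].

It cannot occur for a sterile partner. All terms of $w_1$ in (8) are non-negative, so $w_1\ge|U_{e1}|^2=0.676$ for any $\sigma_\tau$.

The vector coupling also changes $p_1$, which we bound as follows. Write the 1–2 Hamiltonian as a vector in Pauli space. The vacuum part has length $\Delta m^2_{21}/2E$, and a potential $V$ for flavour $\alpha$ adds a vector of length $V(1-|U_{\alpha3}|^2)$. Since $1-|U_{\tau3}|^2\le0.6$, the added length relative to the vacuum part is at most

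$$0.142\,(0.98+0.6)=0.224 .$$

The evolution therefore stays adiabatic, and the axis tilts by at most $\arcsin0.224=13^\circ$. The $\nu_e$ direction makes the angle $2\theta_{12}=67.5^\circ$ with the vacuum $\nu_1$ direction. Thus

$$p_1\ge0.978\cos^2\frac{67.5^\circ+13^\circ}{2}=0.57,\qquad p_1w_1\ge0.385.\tag{20}$$

The potential $V_1$ stays positive and keeps its profile in the outer layers, so (5) still applies.

At fixed flux $K\propto p_1w_1$. Comparing (20) with (16), **the limits (18) weaken by at most a factor 1.19**. By contrast, with $\sigma_\tau$ free only gallium remains among the three rates, and it gives $\sin^22\theta\lesssim0.26$.

One can also free the fluxes and the couplings together. If $\sigma_\tau\le\rho\,\sigma_e$ with $\rho\ge1$, then $w_{2,3}\le\rho$ and

$$F_1\ge\frac{0.385}{0.385+0.43\rho}.\tag{21}$$

Over the whole range of [3] we have $\rho\le1.02$, so the limits weaken by less than a factor 1.6. Table 2 summarizes the three pictures.

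## 3. Predictions for future scintillator detectors

With fine time bins all harmonics can be used. The identities

$$1=J_0^2+2\sum_{n\ge1}J_n^2,\qquad J_0(2z)=J_0^2+2\sum_{n\ge1}(-1)^nJ_n^2$$

give the odd and even sums separately. At leading order, eq. (10) then yields $\sum_na_n^2=K^2N$, where

$$N=\big[1-J_0(2z)\big]\sin^2\varphi+\big[1+J_0(2z)-2J_0^2(z)\big]\cos^2\varphi.\tag{22}$$

For $z\ge2.41$ the extrema of $J_0$ give $-0.25\le J_0(2z)\le0.301$ and $|J_0(z)|\le0.403$. Hence $N>0.42$ for every phase, and the total seasonal power has no zeros. Tables of $J_0$ put the actual minimum at $N\simeq0.67$, near $z=4.8$.

The Borexino series corresponds to about 1 kton·yr. For an exposure of $X$ kton·yr with the same background per unit mass, $\sigma_a=0.16/\sqrt X$ cpd. A given hypothesis is separated from the standard one by

$$n_\sigma=\frac{K\sqrt{NX}}{0.16\ {\rm cpd}}\tag{23}$$

standard deviations, counting statistical errors only.

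**The $\nu_3$ pair.** At maximal mixing the mean rate falls by about $F_3/2=0.4\%$. This is invisible under a 6% flux error, which explains why solar rates say nothing about this pair. The seasonal amplitude is also about 0.4%, but the flux error does not mask it.

Here $Q=1/\cosh(\gamma/4)$ and $K=0.096\,DQ$ cpd. For $2.41\le z\le7.3$ we have $DQ\ge0.67$ and $N\ge0.67$, so

$$n_\sigma\ge0.33\sqrt X\qquad\text{for every}\quad\delta m_3^2=(3.3-10)\cdot10^{-10}\ {\rm eV}^2.\tag{24}$$

About 80 kton·yr would test this whole window at $3\sigma$. For $|\sin\varphi|\ge1/\sqrt2$, the first term of (22) extends the same sensitivity down to $1.4\cdot10^{-10}$ eV$^2$. The window lies four orders of magnitude below the laboratory bound. For comparison, the projected reach of atmospheric neutrinos in a DUNE-like detector is $(0.6-2)\cdot10^{-4}$ eV$^2$ [7].

**The $\nu_1$ pair.** For $2.41\le z\le5$, eqs. (17) and (23) give $n_\sigma\ge30\sqrt X\sin^22\theta$. The same exposure would reach $\sin^22\theta\simeq0.006$ at $n_\sigma=1.645$, for every phase.

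**JUNO.** The required exposure is eight years with a 10 kton fiducial mass, half of the JUNO target. It grows in proportion to the total counting rate if the background exceeds that of Borexino. Seasonal instrumental effects must also be controlled to about 0.1% of the $^7$Be rate. The collaboration's own study of periodic $^7$Be signals reaches amplitudes of order 0.5% in ten years [21], which is the scale needed for (24).

## 4. Discussion

We have examined just-so oscillations, in the form still allowed today, under the three sets of assumptions introduced in [3]. Free fluxes and new $\nu_\tau$ couplings can hide a loss in the average rate, but they have little effect on its seasonal pattern. Eq. (18) needs no flux prediction, and it is stable against the interaction that suppressed the seasonal signal in the original scenario.

The result has four limitations.

1. With the SSM fluxes assumed, we improve on the rates over part of the mass range only. Near the zeros of $\sin\varphi$ the gain is independence of the fluxes, not a smaller number. The rate limits in Table 2 are our estimates, and a global fit with solar model correlations could be somewhat tighter.
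2. We used only published summary statistics. The bound (13) would weaken by about 15% if the bin errors were overestimated by 5%. A direct fit of the higher harmonics should instead tighten it by a factor of two or three. The first two lines of (18) do not depend on (13).
3. We assumed one oscillating pair. Two pairs with matched amplitudes, and splittings that differ by $7\cdot10^{-12}$ eV$^2$, would nearly cancel in (10).
4. Eq. (24) is a forecast. The present data do not constrain the $\nu_3$ pair.

**Table 1.** Upper limits at 90% CL on $\sin^22\theta$ for the $\nu_1$ pair (last three columns), from eqs. (12)–(14) and (17). The allowance for small terms made in (18) is not included. The splitting is in units of $10^{-10}$ eV$^2$.

| $z$ | $\delta m^2$ | $g$ | $g_e$ | $g_o$ | $DQ\ge$ | $\sin^2\varphi=1$ | $\sin^2\varphi\ge\frac12$ | any $\varphi$ |
|---|---|---|---|---|---|---|---|---|
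| 0.5 | 0.68 | 0.479 | 0.059 | 0.005 | 0.978 | 0.092 | 0.13 | none |
| 1.0 | 1.36 | 0.870 | 0.220 | 0.035 | 0.953 | 0.052 | 0.074 | 0.50 |
| 1.5 | 2.04 | 1.103 | 0.444 | 0.110 | 0.926 | 0.042 | 0.060 | 0.26 |
| 2.0 | 2.72 | 1.141 | 0.677 | 0.233 | 0.896 | 0.042 | 0.060 | 0.18 |
| 2.5 | 3.40 | 0.983 | 0.862 | 0.392 | 0.865 | 0.051 | 0.072 | 0.15 |
| 3.0 | 4.09 | 0.671 | 0.955 | 0.562 | 0.831 | 0.077 | 0.11 | 0.15 |
| 3.5 | 4.77 | 0.272 | 0.941 | 0.709 | 0.796 | 0.19 | 0.19 | 0.19 |
| 4.0 | 5.45 | 0.131 | 0.839 | 0.802 | 0.760 | 0.17 | 0.17 | 0.17 |
| 5.0 | 6.81 | 0.648 | 0.657 | 0.765 | 0.683 | 0.097 | 0.14 | 0.23 |

**Table 2.** Estimated rate limits on $\sin^22\theta$, compared with the seasonal limits in the three ranges of eq. (18).

| Picture | Rates | $\sin^2\varphi=1$ | $\sin^2\varphi\ge\frac12$ | any $\varphi$ |
|---|---|---|---|---|
| SSM+SM | 0.16 | 0.05 | 0.08 | 0.21 |
| NSSM+SM | 0.3 | 0.05 | 0.08 | 0.21 |
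| SSM+NSM | 0.26 | 0.06 | 0.10 | 0.25 |
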